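\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Kh}{\overleftrightarrow{K}_{\!h}}

\title{Minors in directed expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find butterfly minors in directed vertex expanders, and use them to extend the separator theorem for minor-free graphs to digraphs, with optimal bounds.
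\begin{itemize}
\item Every $n$-vertex digraph with no complete butterfly minor of order $h$ has a set of $O(h\sqrt n)$ vertices whose removal leaves no strong component with more than $n/2$ vertices. This is best possible. The special case of symmetric digraphs is the recently proved conjecture of Alon, Seymour, and Thomas.

\item If the excluded digraph has $h$ vertices and $m\ge h$ edges, then $O(\sqrt{nm\log(2h^2/m)})$ vertices suffice. A counting argument shows that the dependence on $h$ and $m$ is optimal throughout the range.
\end{itemize}
\end{abstract}

\section{Introduction}

An edge $uv$ of a digraph is \emph{contractible} if it is the only edge leaving $u$ or the only edge entering $v$. A digraph $H$ is a \emph{butterfly minor} of a digraph $G$ if it can be produced from a subgraph of $G$ by repeatedly contracting contractible edges. This is the notion of a minor on which the structure theory of digraphs is built, beginning with the work of Johnson, Robertson, Seymour, and Thomas \cite{JRST} on directed tree-width and the directed grid theorem of Kawarabayashi and Kreutzer \cite{KK}.

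In undirected graphs, expansion forces large minors \cite{KR,Ksurvey,KN,KS}. Read in the opposite direction, such results say that a graph with an excluded minor has a small separator. We establish both statements for digraphs. Write $N^+(X)$ and $N^-(X)$ for the sets of out-neighbours and in-neighbours of a vertex set $X$ which lie outside $X$.

\begin{definition}[$\psi$-expander]
Let $0<\psi\le1$. An $n$-vertex digraph is a $\psi$-expander if every set $X$ of at most $n/2$ vertices satisfies
$$
|N^+(X)|\ge\psi|X|\qquad\text{and}\qquad|N^-(X)|\ge\psi|X|.
$$
\end{definition}

A \emph{balanced separator} of an $n$-vertex digraph $G$ is a set $S$ such that no strong component of $G-S$ has more than $n/2$ vertices. Directed expanders arise in several ways:
\begin{itemize}
\item An undirected vertex expander becomes a directed one when it is viewed as a \emph{symmetric} digraph, with each edge replaced by two opposite edges.
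\item Every Eulerian orientation of a bounded-degree expander is an $\Omega(1)$-expander, as each cut is crossed equally often in the two directions.
\item A digraph with no balanced separator of size at most $\psi n$ contains a $\psi$-expander on more than half of its vertices (Lemma \ref{lem:extract}).
\end{itemize}
Because of the last example, we need to allow $\psi$ to be as small as $\Theta(1/\sqrt n)$.

\paragraph{Complete minors.} Lipton and Tarjan \cite{LT} proved that planar graphs have balanced separators of size $O(\sqrt n)$. Alon, Seymour, and Thomas \cite{AST} obtained the bound $O(h^{3/2}\sqrt n)$ for graphs with no $K_h$ minor. They conjectured that the truth is $O(h\sqrt n)$, and noted that cubic expanders rule out anything smaller. Plotkin, Rao, and Smith \cite{PRS} proved the bound $O(h\sqrt{n\log n})$, and Le \cite{Le} proved $O(h\sqrt{n\log h})$. The conjecture was settled in 2026 by Conroy, Le, and Spalding-Jamieson and, independently, by Lin.

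\begin{theorem}[\cite{CLS,Lin}]\label{thm:undirected}
Every $n$-vertex graph with no $K_h$ minor has a balanced separator of size $O(h\sqrt n)$.
\end{theorem}

Let $\Kh$ denote the digraph on $h$ vertices with all $h(h-1)$ edges. Theorem \ref{thm:undirected} says nothing about digraphs which exclude $\Kh$ as a butterfly minor, since their underlying graphs can be complete. The directed grid theorem does not help either, as it bounds the width only when the excluded digraph is a minor of a cylindrical grid. We have not found a separator theorem for this class in the published literature. Our first result is that the undirected bound holds for it unchanged.

\begin{theorem}\label{thm:complete}
Every $n$-vertex digraph which does not contain $\Kh$ as a butterfly minor has a balanced separator of size $O(h\sqrt n)$.
\end{theorem}

For symmetric digraphs this gives Theorem \ref{thm:undirected}, and so the bound is best possible. Repeated application has the usual consequences. Recall that the \emph{cycle rank} is $0$ for an acyclic digraph, is one more than the least cycle rank of $G-v$ for any other strongly connected digraph $G$, and in general is the maximum over the strong components. Up to constants, it bounds directed path-width, DAG-width and directed tree-width from above \cite{BDHKO,Gruber}.

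\begin{corollary}\label{cor:width}
Let $G$ be as in Theorem \ref{thm:complete}. Then $G$ has cycle rank $O(h\sqrt n)$. Moreover, for every $s\ge1$ one can delete $O(hn/\sqrt s)$ vertices so that no strong component has more than $s$ vertices.
\end{corollary}

\paragraph{General minors.} Expanders contain sparse minors with far more vertices than their largest complete minor. This was discovered by Kleinberg and Rubinfeld \cite{KR}. It is now known that an $n$-vertex graph with constant expansion contains every graph with $O(n/\log n)$ vertices and edges as a minor \cite{CN,Ksurvey}, and Krivelevich and Nenadov \cite{KN} obtained the corresponding result for small-set expanders. Our main embedding theorem treats complete digraphs, sparse digraphs and all densities in between. For integers $1\le h\le m\le h^2$, call a digraph with at most $h$ vertices and at most $m$ edges an \emph{$(h,m)$-digraph}, and set
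$$
\Lambda(h,m)=m\log\frac{2h^2}{m}.
$$

\begin{theorem}\label{thm:expander}
There is an absolute constant $C$ such that every $n$-vertex $\psi$-expander with $\psi^2n\ge C\Lambda(h,m)$ contains every $(h,m)$-digraph as a butterfly minor.
\end{theorem}

Thus a $\psi$-expander has a complete butterfly minor of order $\Omega(\psi\sqrt n)$, and it contains every digraph with at most $c\psi^2n/\log n$ vertices and edges, for an absolute constant $c>0$. In terms of separators we obtain the following. Theorem \ref{thm:complete} is the case $m=h^2$.

\begin{theorem}\label{thm:general}
If an $n$-vertex digraph excludes some $(h,m)$-digraph as a butterfly minor, then it has a balanced separator of size $O(\sqrt{n\Lambda(h,m)})$.
\end{theorem}

The coefficient of $\sqrt n$ cannot be improved for any $h$ and $m$, even for symmetric host digraphs.

\begin{theorem}\label{thm:lower}
Let $h$ be sufficiently large and $h\le m\le h^2$. For some $n$ there is a symmetric $n$-vertex digraph which excludes an $(h,m)$-digraph as a butterfly minor, and all of whose balanced separators have size $\Omega(\sqrt{n\Lambda(h,m)})$.
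\end{theorem}

\paragraph{Structure.} The proofs of Theorem \ref{thm:undirected} have two parts. One is a short walk which visits many large sets, and this carries over to digraphs (Lemma \ref{lem:tour}). The other, going back to \cite{AST}, lets a branch set swallow a region until it is easy to reach, and pays only for the boundary of that region. In a digraph a branch set has to be easy both to enter and to leave, and a region swallowed to create exits from one branch set may destroy the entrances of many others. Our replacement for this step is Lemma \ref{lem:key}, the main new ingredient. It is proved in Section \ref{sec:properties}, after the other facts about expanders that we need. Section \ref{sec:minors} contains the proof of Theorem \ref{thm:expander} and its consequences, and Section \ref{sec:lower} the proof of Theorem \ref{thm:lower}.

Digraphs have no loops or parallel edges, but opposite edges are allowed. Paths and walks are directed, the vertices of a walk are counted with multiplicity, and disjoint means vertex-disjoint. Logarithms are binary. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

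\section{Properties of directed expanders}\label{sec:properties}

Let $G$ be a digraph and $U\subseteq V(G)$. A \emph{$\psi$-pruning step} selects a set $A\subseteq U$ with $|A|\le|U|/2$ and a sign such that $|N^\pm(A)\cap U|<\psi|A|$. It then removes from $U$ both $A$ and its \emph{boundary} $N^\pm(A)\cap U$. No such step is available exactly when $G[U]$ is a $\psi$-expander. The first lemma is standard.

\begin{lemma}\label{lem:extract}
Every $n$-vertex digraph $G$ has a balanced separator of size at most $\psi n$, or an induced $\psi$-expander with more than $n/2$ vertices.
\end{lemma}
\begin{proof}
Start with $U=V(G)$ and prune for as long as possible. The union $Z$ of all the boundaries has at most $\psi n$ vertices. A closed walk in $G-Z$ which meets a selected set is contained in the earliest selected set that it meets. Hence every strong component of $G-Z$ lies in a selected set or in the final set $U$. If $|U|\le n/2$, then $Z$ is a balanced separator.
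\end{proof}

In the rest of this section $\ell$ is a positive integer. We write $\dist(x,y)$ for the number of edges on a shortest path from $x$ to $y$.

\begin{lemma}\label{lem:flow}
Let $G$ be a $(1/\ell)$-expander with $n$ vertices. Let $\mu$ and $\nu$ be probability distributions on $V(G)$ which give each vertex mass at most $K/n$.
\begin{enumerate}[(i)]
\item There is a random path whose first vertex has law $\mu$, whose last vertex has law $\nu$, and which contains any given vertex with probability at most $2K\ell/n$.
\item There is a coupling of $x\sim\mu$ and $y\sim\nu$ with $\mathbb E[\dist(x,y)]\le8\ell\log(2K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Give each vertex $v$ supply $\mu(v)$, demand $\nu(v)$ and capacity $c=2K\ell/n$. A flow of value $1$ decomposes into the required random path. By the max-flow min-cut theorem, it exists provided that
$$
\mu(B)+c|Z|+\nu(A)\ge1
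$$
for every partition $V(G)=A\cup Z\cup B$ with no edge from $A$ to $B$. If $|A|\le n/2$, then $|A|\le\ell|Z|$, so $\mu(A\cup Z)\le c|Z|$ and the inequality holds. Otherwise $|B|\le n/2$, and in the same way $\nu(B\cup Z)\le c|Z|$.

(ii) Note that $K\ge1$. If $K\le4$, the path from (i) has at most $8\ell$ vertices in expectation. Suppose $K>4$. Since $(1+1/\ell)^\ell\ge2$, at least $\min\{2|X|,n/2\}$ vertices can be reached from any set $X$ in at most $\ell$ steps. Moreover,
$$
\mu(X)\le\frac K{2n}\min\{2|X|,n/2\}.
$$
By the weighted form of Hall's theorem, we can move the mass of $\mu$ forward by at most $\ell$ steps so that no vertex receives more than $K/(2n)$. Move $\nu$ backward in the same way. This halves $K$ at the cost of $2\ell$, and the bound follows by induction.
\end{proof}

The next lemma is a directed version of the hitting walk theorem of Conroy, Le, and Spalding-Jamieson \cite{CLS} and Lin \cite{Lin}, and the random process in its proof is theirs. We allow the walk to enter a target at one vertex and leave it at another.

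\begin{lemma}\label{lem:tour}
Let $G$ be a $(1/\ell)$-expander with $n$ vertices. Let $y_0$ be a random vertex and $(x_1,y_1),\dots,(x_q,y_q)$ random pairs of vertices such that, for every vertex $v$, each of
$$
\Pr[y_0=v],\qquad\sum_{i=1}^q\Pr[x_i=v],\qquad\sum_{i=1}^q\Pr[y_i=v]
$$
is at most $M/n$. Then one can reorder the pairs, and choose a possible value of $y_0$ and of each pair, so that
$$
\sum_{i=1}^q\dist(y_{i-1},x_i)\le48q\ell\log(2M/q).
$$
\end{lemma}
\begin{proof}
Summing over $v$ shows that $M\ge q$. For non-empty $I\subseteq[q]$, let $\mu_I$ and $\nu_I$ be the laws of $x_i$ and $y_i$ for a uniformly random $i\in I$. Let $\nu_\emptyset$ be the law of $y_0$.

We choose the pairs one at a time. After $t$ steps the set $I$ of used indices will be a uniformly random $t$-set, and given $I$ the current vertex $y$ will have law $\nu_I$. To make a step, condition on $I$. Generate a uniformly random $i\notin I$ together with a sample $(x',y')$ of the $i$-th pair, in such a way that $y$ and $x'\sim\mu_{[q]\setminus I}$ are coupled as in Lemma \ref{lem:flow}(ii). Add $i$ to $I$ and make $y'$ the current vertex. Given the new set, the last index is uniform in it, so the invariant is preserved.

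The expected value of $\dist(y,x')$ is at most $8\ell\log(2M)\le8q\ell\log(2M/q)$ for $t=0$. For $0<t<q$ it is at most $8\ell\log(2M/\min\{t,q-t\})$, and these terms add up to at most
$$
16\ell\sum_{t=1}^q\log(2M/t)\le16q\ell\log(2eM/q)\le40q\ell\log(2M/q).\qedhere
$$
\end{proof}

We use the following deletion argument twice.

\begin{lemma}\label{lem:thin}
Let $\cB_1,\dots,\cB_q$ be disjoint events, and let $\cH_1,\dots,\cH_q$ be events of probability at most $a\delta$, where $a\ge1$ and $\delta>0$. Then there is $I\subseteq[q]$ with $|I|\ge q/(4a)$ such that
$$
\Pr\Big[\cB_i\cap\bigcup_{i'\in I\setminus\{i\}}\cH_{i'}\Big]\le\delta\qquad\text{for every }i\in I.
$$
\end{lemma}
\begin{proof}
Keep each index independently with probability $p=1/(2a)$. The sum of $\Pr[\cB_i\cap\cH_{i'}]$ over ordered pairs of distinct kept indices has expectation at most $p^2qa\delta$. So in expectation at most $p^2qa=pq/2$ kept indices violate the inequality. Discard them.
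\end{proof}

For the rest of the section, fix $\eps\le1/100$ with $1/\eps$ an integer, set
$$
L=2000\ell/\eps,
$$
and let $G$ be a $(1/\ell)$-expander with $n\ge10^6L^2$ vertices. Pruning now means $(1/L)$-pruning. A random walk $Q$ in $G$ is \emph{spread} if
\begin{itemize}
\item it always has at most $L$ vertices,
\item any given vertex is its first vertex with probability at most $5/n$, and its last vertex with probability at most $5/n$, and
\item any given vertex lies on it with probability at most $L/(20n)$.
\end{itemize}
Here a random walk is an arbitrary random variable whose values are walks. We take the underlying probability space to be atomless, so that events can be split in any proportions.

If deleting some vertices causes substantial pruning, then the deleted vertices intercept a spread random walk.

\begin{lemma}\label{lem:wall}
Suppose $U$ is obtained from $V(G)$ by removing the vertices of $Y_0\cup Y_1\cup Y_2\cup Y_3$ and performing pruning steps, in any order. If $|U|\le(1-\eps)n$, then for some $i$ there is a spread random walk which always meets $Y_i$.
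\end{lemma}
\begin{proof}
Remove the vertices of the sets $Y_i$ one at a time, and stop the process as soon as $R=V(G)\setminus U$ has at least $\eps n$ vertices. A single step removes at most $0.6n$ vertices, so $|R|\le3n/4$. Write $R=Y\cup A^+\cup A^-\cup Z$. Here $Y$ consists of the vertices removed as members of the sets $Y_i$, the set $A^\pm$ is the union of the sets selected with sign $\pm$, and $Z$ is the union of their boundaries. Then $|Z|\le|R|/L$.

We claim that $N^+(A^+)\subseteq Y\cup Z$. Let $uv$ be an edge with $u\in A^+$ and $v\notin A^+$. If $v$ was still in $U$ when $u$ was removed, then $v\in Z$. If $v$ was removed earlier, then $v\notin A^-$, since otherwise $u$ would have been put into $Z$. This proves the claim. Similarly, $N^-(A^-)\subseteq Y\cup Z$.

Reversing all edges if necessary, we may assume that $A=Y\cup A^+$ has at least $\eps n/3$ vertices. Apply Lemma \ref{lem:flow}(i) three times with $K=3/\eps$, to pass between the uniform distributions on $V(G)$, $A$, $V(G)\setminus A$ and $V(G)$, in this order. Concatenating the three paths gives a random walk $Q_0$ with uniformly distributed ends, which visits each vertex at most $18\ell/(\eps n)\le L/(100n)$ times in expectation. By the claim, $Q_0$ always meets $Y\cup Z$. It meets $Z$ with probability at most $1/100$, and it has more than $L$ vertices with probability at most $1/100$. So for some $i$, with probability at least $1/5$, it has at most $L$ vertices and meets $Y_i$. Conditioned on this event it is spread.
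\end{proof}

We come to the key lemma. The number of vertices on a path can greatly overstate the damage done by deleting it, for example when $G$ has long subdivided edges. We measure damage instead by the probability of meeting a suitable spread random walk. The lemma finds a scale $\theta$ such that no available path does damage more than $4\theta$, while many disjoint paths each own a share $\Omega(\theta)$ of the walk. The walk passes \emph{through} these paths, so it gives them entrances and exits at the same time. A \emph{$j$-path} is a path with at most $jL$ vertices.

\begin{lemma}\label{lem:key}
There is an integer $j\ge2$ for which the following holds with
$$
\theta=\frac{L^2}{2^jn}\qquad\text{and}\qquad q=\Big\lfloor\frac{10^{-5}}{j^2\theta}\Big\rfloor.
$$
There exist a set $X\subseteq V(G)$, disjoint $j$-paths $P_1,\dots,P_q$ in $G$, a spread random walk $Q$, and disjoint events $\cB_1,\dots,\cB_q$ with union $\cB$, such that:
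\begin{enumerate}[(1)]
\item\label{key:own} $\Pr[\cB_i]\ge\theta/20$. If $\cB_i$ occurs, then $Q$ meets $P_i$ and avoids $X$ and every $P_{i'}$ with $i'\ne i$.
\item\label{key:hit} For every $j$-path $P$ in $G-X$ we have $\Pr[\cB\text{ and }Q\text{ meets }P]\le4\theta$.
\item\label{key:prune} Call a sequence of at most $q$ red and blue $j$-paths in $G-X$ \emph{admissible} if paths of the same colour are disjoint. One can assign to every admissible sequence a set $U$, which can only shrink when the sequence is extended, such that $G[U]$ is a $(1/L)$-expander, $U$ avoids $X$, all the $P_i$ and all paths of the sequence, and
$$
\Pr[\cB\text{ and }Q\text{ has an end outside }U]\le80\eps\theta q.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\theta_j=L^2/(2^jn)$ for $j\ge1$. Let $J\ge1$ be the least integer for which some spread random walk $Q$ always meets the union of some family $\cW$ of at most $3/\theta_J$ disjoint $J$-paths. Such an integer exists, as we may take a uniformly random vertex and the family of all one-vertex paths. Fix $Q$ and $\cW$.

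Starting from $U=V(G)$, consider two kinds of moves: a pruning step, and the deletion of a path of $G$, whose vertices are then removed from $U$. Every deleted path receives a label from $\{0,1,2,3\}$, subject to two rules:
\begin{itemize}
\item a path with label $0$ is a subpath of a member of $\cW$, and
\item two paths with the same non-zero label are disjoint.
\end{itemize}
A \emph{position} $S$ is a finite sequence of moves. Let $X(S)$ be the union of its deleted paths and $U(S)$ the resulting set, and put
$$
\rho(S)=1-\frac{|U(S)|}n,\qquad\lambda(S)=\Pr[Q\text{ meets }X(S)]+\min\{1,\rho(S)/\eps\}.
$$
Neither term of $\lambda$ decreases under a move, and $0\le\lambda\le2$.

Paths with label $0$ may overlap. However, they are intervals of disjoint paths, so by shortening or dropping some of them we can make them disjoint without changing their union. Lemma \ref{lem:wall} and the minimality of $J$ therefore give the following.
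\begin{equation}\label{eq:budget}
\text{If $j<J$ and $S$ deletes at most $3/\theta_j$ paths, all of them $j$-paths, then $\rho(S)<\eps$.}
\end{equation}

\emph{Choosing the scale.} Let $S_0$ be the empty position. For $j=1,\dots,J-1$, obtain $S_j$ from $S_{j-1}$ by some pruning steps and some number $m_j\ge0$ of deletions of $j$-paths, in any order, chosen to maximise $\lambda(S_j)-\theta_jm_j$. Obtain $S_J$ from $S_{J-1}$ by deleting the $m_J=|\cW|$ paths of $\cW$ with label $0$.

For $j<J$ we could have made no move at all, so $\theta_jm_j\le\lambda(S_j)-\lambda(S_{j-1})$. It follows that $S_j$ deletes at most $2/\theta_j$ paths for $1\le j<J$, and that $\sum_{j\le J}\theta_jm_j\le5$. In particular, $\rho(S_{J-1})<\eps$ by \eqref{eq:budget}.

Let $\cE_j$ be the event that $Q$ has both ends in $U(S_{j-1})$, avoids $X(S_{j-1})$, and meets $X(S_j)$. The walk $Q$ always meets $X(S_J)$, so one of these events occurs whenever both of its ends lie in $U(S_{J-1})$. Hence
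$$
\sum_{j=1}^J\Big(\Pr[\cE_j]-\frac{\theta_jm_j}{10}\Big)\ge1-10\eps-\frac12>\sum_{j\ge1}\frac1{5j^2}.
$$
Fix $j\le J$ such that
\begin{equation}\label{eq:scale}
\Pr[\cE_j]\ge\frac{\theta_jm_j}{10}+\frac1{5j^2}.
\end{equation}
Since $Q$ is spread, $\Pr[\cE_1]\le m_1L^2/(20n)=\theta_1m_1/10$. Thus $j\ge2$. Set $\theta=\theta_j$, $S=S_{j-1}$ and $X=X(S)$.

A $j$-path splits into at most two disjoint $(j-1)$-paths, and $\theta_{j-1}=2\theta$. So if $S'$ arises from $S$ by pruning and deleting $r$ $j$-paths, the maximality in the choice of $S$ gives
\begin{equation}\label{eq:max}
\lambda(S')-\lambda(S)\le4\theta r.
\end{equation}
In particular, every $j$-path $P$ which the rules allow us to delete in position $S$ satisfies
\begin{equation}\label{eq:single}
\Pr[Q\text{ avoids }X\text{ and meets }P]\le4\theta.
\end{equation}
This applies to every $j$-path in $G-X$. We shall choose $\cB\subseteq\cE_j$, so \ref{key:hit} holds.

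\emph{Choosing the paths.} Consider the at most $m_j$ paths deleted in passing from $S$ to $S_j$, after making those with label $0$ disjoint as above. Each of them satisfies \eqref{eq:single}. Assign every outcome in $\cE_j$ to one of these paths which $Q$ meets. By \eqref{eq:scale}, the paths which receive probability at least $\theta/10$ together receive at least $1/(5j^2)$. By \eqref{eq:single} there are at least $1/(20j^2\theta)$ such paths. At least a quarter of them share a label $c$, and these are disjoint.

Apply Lemma \ref{lem:thin} to these paths, with the assigned events, the events in \eqref{eq:single}, $\delta=\theta/20$ and $a=80$. At least $1/(25600j^2\theta)\ge q$ paths remain, and we let $P_1,\dots,P_q$ be $q$ of them. Let $\cB_i$ consist of the outcomes assigned to $P_i$ in which $Q$ meets no other $P_{i'}$. This gives \ref{key:own}.

\emph{Choosing the sets $U$.} Identify red and blue with two labels in $\{1,2,3\}\setminus\{c\}$. Given an admissible sequence, start from $S$, delete $P_1,\dots,P_q$ with label $c$, and then delete the paths of the sequence in order. After each deletion prune for as long as possible, following a fixed rule. All these moves are allowed. Let $S'$ be the final position and $U=U(S')$.

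Only the probability bound in \ref{key:prune} remains to be checked. We have deleted at most $2q$ further $j$-paths, which split into at most $4q\le1/\theta_{j-1}$ $(j-1)$-paths. Hence $\rho(S')<\eps$ by \eqref{eq:budget}, and then \eqref{eq:max} gives $\rho(S')-\rho(S)\le8\eps\theta q$. If $\cB$ occurs, both ends of $Q$ lie in $U(S)$. The probability that an end lies in $U(S)\setminus U$ is at most $2\cdot5\cdot8\eps\theta q$.
\end{proof}

\section{Minors in expanders}\label{sec:minors}

We prove Theorem \ref{thm:expander} in two stages. First we join the paths $P_i$ into strongly connected sets, which we call cores. Then we embed the vertices of $H$ one at a time, joining cores by trees. As in \cite{AST,PRS,KN}, a branch set which loses contact with the rest of the digraph is abandoned, and its vertex is embedded again.

\subsection{Embedding the minor}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
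We begin by splitting vertices, as in \cite{KN}. Let $H$ be an $(h,m)$-digraph and $d_0=\lceil m/h\rceil$. Replace each vertex $v$ by a path consisting of $\max\{1,\lceil\deg^-(v)/d_0\rceil\}$ in-nodes followed by $\max\{1,\lceil\deg^+(v)/d_0\rceil\}$ out-nodes. Distribute the edges entering $v$ among the in-nodes and the edges leaving $v$ among the out-nodes, at most $d_0$ to each node. The new digraph contains $H$ as a butterfly minor. It has at most $h'=4h$ vertices, each with at most $d=d_0+2\le h'$ neighbours, and $h'd\log(2h'/d)=O(\Lambda(h,m))$.

After renaming, we may thus assume that $H$ has at most $h$ vertices, that each vertex has at most $d\le h$ neighbours, and that each vertex has in-degree at most $1$ or out-degree at most $1$. With $\ell=\lceil1/\psi\rceil$ and $D=d\log(2h/d)$, the host digraph $G$ is a $(1/\ell)$-expander with $n=\Omega(C\ell^2hD)$ vertices. As $x\log(eh/x)$ increases on $(0,h]$, we have
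\begin{equation}\label{eq:D}
a\log(2h/a)\le2D\qquad\text{for }1\le a\le d.
\end{equation}

Let $\gamma$ be the reciprocal of a sufficiently large integer, let $\eps=\gamma^3$, and let $C$ be sufficiently large in terms of $\gamma$. Implied constants depend on neither $\gamma$ nor $C$. Apply Lemma \ref{lem:key}, keep its notation, and set
$$
p=h/\gamma,\qquad k=\lfloor\gamma^2q/h\rfloor,\qquad\beta=\theta/60.
$$
Since $2^j/j^2\ge8/9$, we have $q=\Omega(n/L^2)=\Omega(\gamma^6ChD)$. Consequently,
\begin{equation}\label{eq:param}
k\ge D/\gamma^2,\qquad pk\le\gamma q,\qquad q=O(hk/\gamma^2),\qquad1/\theta=O(j^2q).
\end{equation}
We identify an outcome with the corresponding value of $Q$.

\begin{claim}\label{claim:cores}
There are disjoint sets $W_1,\dots,W_p\subseteq V(G)$, disjoint sets $I_1,\dots,I_p\subseteq[q]$, and an admissible sequence, such that for every $s\in[p]$:
\begin{enumerate}[(i)]
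\item $G[W_s]$ is strongly connected,
\item $W_s$ is the union of $O(k)$ paths of the sequence and of subpaths of the $P_i$ with $i\in I_s$, and
\item there is an event $\cA_s\subseteq\bigcup_{i\in I_s}\cB_i$ of probability $k\beta$ on which $Q$ meets $W_s$.
\end{enumerate}
\end{claim}
\begin{proof}
For each outcome in $\cB_i$, \emph{mark} one vertex at which it meets $P_i$. Sorting the outcomes by their marks, choose disjoint events $\cB_i^1,\cB_i^2,\cB_i^3\subseteq\cB_i$ of probability $\beta$ each, such that on $P_i$ the marks of $\cB_i^1$ come no later than those of $\cB_i^2$, and these come no later than those of $\cB_i^3$. If we enter $P_i$ at the mark of an outcome in $\cB_i^1$ and leave it at the mark of an outcome in $\cB_i^3$, then we meet every outcome in $\cB_i^2$.

Suppose $W_1,\dots,W_{s-1}$ have been constructed. The current sequence has $O(pk)=O(\gamma q)$ paths. Let $U$ be the set assigned to it. Call an outcome in $\cB$ \emph{free} if it avoids these paths and has both ends in $U$. By \ref{key:hit} and \ref{key:prune}, the outcomes in $\cB$ which are not free have total probability $O(\gamma\theta q)$. Call an index $i$ \emph{usable} if it lies in none of $I_1,\dots,I_{s-1}$, and the free outcomes in each of $\cB_i^1$ and $\cB_i^3$ have probability at least $\beta/2$. Every set $I_{s'}$ will have at most $3k$ elements, so the number $q'$ of usable indices is at least $q-O(\gamma q)\ge q/2\ge3k$.

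For usable $i$, let $x_i$ be the first vertex of a random free outcome in $\cB_i^1$, and $y_i$ the last vertex of an independent random free outcome in $\cB_i^3$. As $Q$ is spread and the events are disjoint, Lemma \ref{lem:tour} applies in $G[U]$ with $M=10/\beta$ and a uniformly random $y_0$. By \eqref{eq:param} we have $M/q'=O(j^2)$, so we obtain an ordering of the usable indices with total connecting distance $O(q'jL)$. Some block of $3k$ consecutive indices then has total connecting distance $O(kjL)$.

Next we close up the block. Apply Lemma \ref{lem:flow}(ii) in $G[U]$ to the average of the laws of $y_i$ over the last $k$ indices of the block, and the average of the laws of $x_i$ over the first $k$. We find an index $i'$ among the last $k$ and an index $i''$ among the first $k$, and a path in $G[U]$ from a possible value of $y_{i'}$ to a possible value of $x_{i''}$, of length at most
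$$
8L\log(2M/k)=O\big(L\log(2jh/\gamma)\big)=O(kjL).
$$
Here we used \eqref{eq:param}, and \eqref{eq:D} with $a=1$. Let $i_1,\dots,i_b$ be the indices of the block from $i''$ to $i'$, and let $I_s$ be the set of these indices. Then $k\le b\le3k$.

Following the chosen outcomes to and from their marks, we obtain a closed walk
$$
P'_1R_1P'_2R_2\cdots P'_bR_b.
$$
Here $P'_t$ is a subpath of $P_{i_t}$ containing all marks of $\cB^2_{i_t}$. The walk $R_t$ consists of a final segment of a free outcome in $\cB^3_{i_t}$, a path in $G[U]$, and an initial segment of a free outcome in $\cB^1_{i_{t+1}}$, where $i_{b+1}=i_1$. We shorten each $R_t$ to a path with the same ends. These paths have $O(kjL)$ vertices in total. They avoid $X$, the paths of the current sequence, and every $P_i$ with $i\notin I_s$.

The paths $R_t$ may intersect each other, so we keep only parts of them. For $t=b,b-1,\dots,1$, colour red the longest initial segment of $R_t$ which contains no vertex that is already red. For $t=1,\dots,b$, colour blue the longest final segment of $R_t$ which contains no vertex that is already blue. A segment may be empty, and a vertex may get both colours. Let $W_s$ be the union of these segments and the paths $P'_t$.

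Let $z$ be the first vertex of $P'_1$. By downward induction on $t$, every vertex of $P'_t$ and of the red segment of $R_t$ reaches $z$ in $G[W_s]$. By upward induction, every vertex of $P'_t$ and of the blue segment of $R_t$ is reachable from $z$. Each non-empty red segment starts on some $P'_t$, and each non-empty blue segment ends on one. Hence $G[W_s]$ is strongly connected.

Cut the coloured segments into $O(k)$ $j$-paths and append these to the sequence, which stays admissible. The set $W_s$ is disjoint from the earlier sets, because their coloured paths avoid every $P_i$ with $i\in I_s$. Finally, take $\cA_s=\cB^2_{i_1}\cup\dots\cup\cB^2_{i_k}$.
\end{proof}

Let $\cH_s$ be the event that $\cB$ occurs and $Q$ meets a coloured path of $W_s$. By \ref{key:hit} it has probability $O(k\beta)$. Lemma \ref{lem:thin}, applied to the events $\cA_s$ and $\cH_s$ with $\delta=k\beta/2$, selects $\Omega(p)\ge3h$ of the sets $W_s$. We call the selected sets \emph{cores}. Forget the other sets and remove their paths from the sequence. From now on the sequence is only extended, and $U$ always denotes the set assigned to it.

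For a core $W_s$, call an outcome in $\cA_s$ \emph{good} if it avoids all other cores, avoids all paths appended to the sequence from this point on, and has both ends in $U$. By \ref{key:own} and the choice of the cores, the outcomes in $\cA_s$ which avoid all other cores have probability at least $k\beta/2$. A core is \emph{alive} if its good outcomes have probability at least $k\beta/4$, and \emph{dead} otherwise. A dead core stays dead. By \ref{key:hit}, \ref{key:prune} and \eqref{eq:param}, after $r$ paths have been appended the number of dead cores is at most
\begin{equation}\label{eq:dead}
\frac{4\theta r+80\eps\theta q}{k\beta/4}=O(r/k+\gamma h).
\end{equation}

An \emph{out-tree} is a rooted tree with all edges directed away from the root, and an \emph{in-tree} is one with all edges directed towards it.

\begin{claim}\label{claim:trees}
Let $W^0,W^1,\dots,W^a$ be distinct alive cores, where $1\le a\le d$. Then $G-X$ contains an out-tree $T^+$ and an in-tree $T^-$, avoiding all cores and all paths of the current sequence, such that:
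\begin{enumerate}[(i)]
\item there is an edge from $W^0$ to the root of $T^+$, and an edge from $T^+$ to each of $W^1,\dots,W^a$,
\item there is an edge from the root of $T^-$ to $W^0$, and an edge from each of $W^1,\dots,W^a$ to $T^-$, and
\item the vertices of each tree can be partitioned into $O(\gamma k)$ $j$-paths.
\end{enumerate}
\end{claim}
\begin{proof}
Let $y_0$ be the last vertex of a random good outcome of $W^0$. For $1\le i\le a$, let $x_i=y_i$ be the first vertex of a random good outcome of $W^i$. Lemma \ref{lem:tour} applies in $G[U]$ with $M=20/(k\beta)=O(j^2h/\gamma^2)$. It yields good outcomes $Q_0,\dots,Q_a$ of the respective cores, and a walk in $G[U]$ which starts at the last vertex of $Q_0$ and visits the first vertices of $Q_1,\dots,Q_a$. By \eqref{eq:D}, the length of this walk is at most
$$
48aL\log(2M/a)=O\big(aL\log(2h/a)+aL\log(2j/\gamma)\big)=O(jLD/\gamma).
$$
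Add to the walk the part of $Q_0$ after its last visit to $W^0$, and for $i\ge1$ the part of $Q_i$ before its first visit to $W^i$. These parts are non-empty, as $U$ avoids the cores. The resulting digraph avoids $X$, all cores and all paths of the sequence. All of it is reachable from the first vertex of the part of $Q_0$.

Let $T^+$ be a minimal out-tree in this digraph which is rooted at that vertex and contains the last vertices of the other $a$ parts. It has at most $a$ leaves and $O(jLD/\gamma)$ vertices. Its vertices can therefore be partitioned into at most $a$ paths, and hence into $O(D/\gamma)=O(\gamma k)$ $j$-paths. The tree $T^-$ is found in the same way with all directions reversed.
\end{proof}

We now embed $H$ in at most $2h$ rounds. We maintain a set $V'\subseteq V(H)$, initially empty. Each $u\in V'$ has its own alive core $W(u)$ and two possibly empty trees $T^+(u)$ and $T^-(u)$. With $B(u)=W(u)\cup V(T^+(u))\cup V(T^-(u))$, the following will hold:
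\begin{enumerate}[(P1)]
\item\label{P1} the sets $B(u)$ are disjoint,
\item\label{P2} in $G[B(u)]$, every vertex of $W(u)\cup V(T^-(u))$ reaches every vertex of $W(u)\cup V(T^+(u))$, and
\item\label{P3} for every edge $uv$ of $H[V']$, there is an edge of $G$ from $W(u)\cup V(T^+(u))$ to $W(v)\cup V(T^-(v))$.
\end{enumerate}

If $V'\ne V(H)$, choose $u\in V(H)\setminus V'$ and an alive core $W(u)$ which has not been used before. Apply Claim \ref{claim:trees} to $W(u)$ and the cores of the neighbours of $u$ in $V'$ to obtain $T^+(u)$ and $T^-(u)$. If there are no such neighbours, let both trees be empty. Append the $j$-paths of $T^+(u)$ to the sequence in blue and those of $T^-(u)$ in red, and add $u$ to $V'$. Then remove from $V'$ every vertex whose core is dead. Properties \ref{P1}--\ref{P3} are preserved.

During the first $2h$ rounds we append $O(\gamma hk)$ paths. So the sequence has $O(\gamma q)\le q$ paths and stays admissible, and by \eqref{eq:dead} at most $O(\gamma h)\le h$ cores are dead. As there are at least $3h$ cores, each of these rounds can be carried out. Every round adds one vertex to $V'$, and every removal uses up a different dead core. Hence $V'=V(H)$ after at most $2h$ rounds.

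It remains to extract a butterfly minor; compare \cite{KT,MS}. For each edge of $H$, fix an edge of $G$ as in \ref{P3}. Suppose $u$ has in-degree at most $1$. By \ref{P2}, $G[B(u)]$ contains an out-tree through the tails of all fixed edges leaving $B(u)$, rooted at the head of the fixed edge entering $B(u)$ (or at a vertex of $W(u)$ if there is no such edge). Every other vertex has out-degree at most $1$, and for it we choose an in-tree in the same way. Consider the subgraph formed by these trees and the fixed edges. Each edge of an out-tree is the only edge entering its head, and each edge of an in-tree is the only edge leaving its tail. This remains true as tree edges are contracted, and contracting all of them gives $H$.
\end{proof}

\subsection{Separators}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:complete}]
Let $\psi=\sqrt{2C\Lambda(h,m)/n}$, with $C$ from Theorem \ref{thm:expander}. We claim that there is a balanced separator of size at most $\psi n$. If $\psi>1$, take all vertices. Otherwise, Lemma \ref{lem:extract} gives such a separator or a $\psi$-expander with more than $n/2$ vertices. In the second case, Theorem \ref{thm:expander} shows that every $(h,m)$-digraph is a butterfly minor, contrary to the assumption. Theorem \ref{thm:complete} follows since $\Lambda(h,h^2)=h^2$.
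\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:width}]
Delete a separator given by Theorem \ref{thm:complete} and recurse in every strong component. This bounds the cycle rank by $\sum_{i\ge0}O(h\sqrt{n/2^i})=O(h\sqrt n)$. For the second statement, recurse only in pieces with more than $s$ vertices. The pieces whose size lies in $(2^is,2^{i+1}s]$ are disjoint, so their separators have $O(hn/\sqrt{2^is})$ vertices in total. Summing over $i\ge0$ gives the bound.
\end{proof}

\section{Lower bound on the size of separators}\label{sec:lower}

We compare the number of minors of a sparse graph with the number of candidates for $H$, as in the upper bounds on minor-universality in \cite{CN,KN}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h_1=\lfloor h/4\rfloor$ and $m_1=\min\{m,\lfloor h_1^2/16\rfloor\}$. As $h$ is large, $m_1\ge4h_1$ and $m_1=\Theta(m)$. Put $f(x)=x\log(h_1^2/(4x))$. The number of isomorphism classes of graphs with $h_1$ vertices and $m_1$ edges is at least
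$$
\frac1{h_1!}\binom{\binom{h_1}2}{m_1}\ge2^{f(m_1)-h_1\log h_1}.
$$
The function $f$ increases on $(0,h_1^2/16]$, so $f(m_1)\ge f(4h_1)\ge2h_1\log h_1$. There are therefore at least $2^{f(m_1)/2}$ classes. Since $h_1^2/(4m_1)$ is at least $4$ and is of order $h^2/m$, we have $f(m_1)=\Theta(\Lambda(h,m))$.

Let $n$ be the largest even integer below $f(m_1)/8$. Take a cubic graph $G_0$ on $n$ vertices whose edge expansion is at least a positive absolute constant \cite{Bollobas}. All its balanced separators have size $\Omega(n)=\Omega(\sqrt{n\Lambda(h,m)})$. A minor of $G_0$ is determined by saying which vertices are deleted and which edges are deleted, contracted or kept. So $G_0$ has at most $2^n3^{3n/2}<2^{4n}<2^{f(m_1)/2}$ minors up to isomorphism, and some graph $H_0$ with $h_1$ vertices and $m_1$ edges is not among them.

Let $G$ be the symmetric digraph of $G_0$, and let $H$ be any orientation of $H_0$. Then $H$ is an $(h,m)$-digraph, and $G$ has the same balanced separators as $G_0$. The underlying graph of every butterfly minor of $G$ is a minor of $G_0$, so $G$ excludes $H$.
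\end{proof}

\end{document}
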